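\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\ol{\overline}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Martin boundary of a reflected random walk on the octant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martin boundary. Reflected random walk. Large deviations. Spiral trajectories.}
\subjclass{Primary 60J50; Secondary 60F10; 60J45}

\begin{document}
\begin{abstract}
We classify the minimal harmonic functions of elliptic reflected random walks on $\N^3$ with bounded jumps, skip-free towards the boundary, and with spectral radius less than one. Only a null set of parameters is excluded. Every minimal function is either radial, and then determined by a direction up to a finite ambiguity on the axes, or spiral, and then determined by a point of a circle. Spiral functions occur for an open set of walks. For almost every walk in such a set, the minimal Martin boundary is a circle and the Martin kernel diverges along almost every ray. The proof combines a conservation law for the $h$-processes with a Poincar\'e--Bendixson argument and a quantitative ratio limit theorem.
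\end{abstract}
\maketitle

\section{Introduction and main results}

The positive harmonic functions of an irreducible transient Markov chain $(Z(t))$ are encoded in the behavior at infinity of its Green's function $G$. Fix a state $0$ and let
\[
K(x,z)=G(x,z)/G(0,z).
\]
The Martin boundary consists of the pointwise limits of $K(\cdot,z)$ as $z\to\infty$. A positive harmonic function $h$ is minimal if it dominates no positive harmonic function other than its multiples. Every positive harmonic function is a unique mixture of minimal ones with $h(0)=1$. The $h$-process is the chain with transition probabilities $p(z,z')h(z')/h(z)$. If $h$ is minimal, its invariant $\sigma$-field is trivial and $K(\cdot,Z(t))\to h/h(0)$ almost surely (see Woess~\cite{W}).

For a homogeneous walk on $\Z^d$ with a drift, Ney and Spitzer~\cite{NS} identified the Martin boundary with the sphere of directions. Kurkova and Malyshev~\cite{KM} treated nearest neighbor reflected walks in the half-plane and in the quadrant. Ignatiouk-Robert~\cite{I10} solved the problem for a half-space, in any dimension and with general jumps. She showed that the answer is governed by the optimal large deviation trajectories: different directions give the same limit when their optimal trajectories begin in the same way. The quadrant with general jumps was studied later in~\cite{IKR,I23}, and reflected Brownian motion in a planar wedge in~\cite{FKP}. For killed walks, higher dimensional cones have been treated as well~\cite{DRTW,I20}.

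All these reflected models have at most two reflecting faces. With three faces, a trajectory can turn around the origin infinitely often. For the fluid dynamics this is classical~\cite{FMM}. Liang and Hasenbein~\cite{LH} proved that optimal paths of symmetric reflected Brownian motions in the octant can be spirals, and Foley and McDonald~\cite{FM24} studied spirals in a polling model. Bounded harmonic functions of some partially homogeneous walks were considered by Kurkova~\cite{Ku}. We know of no earlier description of the positive harmonic functions of general reflected walks in the octant.

Such a description is given below. In the half-space, convergence of $z_n/|z_n|$ is sufficient for convergence of $K(\cdot,z_n)$, although it is not necessary. In the octant it is not even sufficient: the limit may depend on $\log|z_n|$ modulo a period.

\subsection{Main results}
Let $\N=\{0,1,\ldots\}$, let $|\cdot|$ be the $\ell^1$ norm, and put $\Lambda(z)=\{i:z_i=0\}$. The plane $\{z_i=0\}$ is called the \emph{wall} $i$. We write $B$ for the boundary of $\R^3_+$ and $\Delta$ for the triangle $\{q\in\R^3_+:|q|=1\}$. Its \emph{side} $i$ lies in the wall $i$. We consider the chain on $E=\N^3$ with kernel $P$ given by
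\[
p(z,z')=\mu_{\Lambda(z)}(z'-z),
\]
under the following hypotheses.
\begin{enumerate}
\item[(H0)] \emph{Each $\mu_\Lambda$ is a finitely supported sub-probability measure on $\Z^3$. On its support, $u_i\ge-1$ for all $i$ and $u_i\ge0$ for $i\in\Lambda$.}
\item[(H1)] \emph{$\mu_\Lambda(e_i)>0$ for all $i$, and $\mu_\Lambda(-e_i)>0$ for $i\notin\Lambda$.}
\item[(H2)] \emph{$\rho=\limsup_n p^{(n)}(0,0)^{1/n}<1$.}
\end{enumerate}
Both stochastic and killed walks are allowed.

For $S\subset\{1,2,3\}$ we always write $T$ for the complement of $S$. Let $P_S$ be the kernel $\mu_{\Lambda(z)\cap S}(z'-z)$ on $E_S=\N^S\times\Z^T$, in which only the walls of $S$ are kept, and let $G_S$ be its Green's function. Define
\[
D_S=\text{closure of }\Bigl\{\alpha\in\R^T:\sum_{u\in\Z^T}G_S(0,u)e^{\alpha\cdot u}<\infty\Bigr\},
\qquad \sigma_S(u)=\max_{\alpha\in D_S}\alpha\cdot u .
\]
Put $\varphi_\Lambda(a)=\sum_u\mu_\Lambda(u)e^{a\cdot u}$, and omit the index $\emptyset$. Let $\pi_i$ be the projection onto the wall $i$. We shall see that
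\begin{equation}\label{eD}
D=\{\varphi\le1\},\qquad D_i=\pi_i\bigl(D\cap\{\varphi_i\le1\}\bigr),
\end{equation}
that the sets $D_{jk}$ are intervals, and that each $D_S$ has a unique outer normal direction at each boundary point. The \emph{quasi-potential} is
\begin{equation}\label{eI}
I(x,y)=\inf\sum_{k=1}^m\sigma_{\Lambda(x_{k-1})\cap\Lambda(x_k)}(x_k-x_{k-1}),\qquad V(x)=I(0,x),
\end{equation}
the infimum being over all polygons $x=x_0,\ldots,x_m=y$ in $\R^3_+$. A Lipschitz path $\phi$ with $\phi'\ne0$ a.e.\ is \emph{optimal} if $V(\phi(t))=V(\phi(s))+I(\phi(s),\phi(t))$ for all $s<t$.

Our last hypothesis needs some terminology. Indices are taken modulo $3$, and $F_i$ is the face of $\R^3_+$ spanned by $e_i$ and $e_{i+1}$. A vector is \emph{mixed} if it has a positive and a negative coordinate. A point of $\partial D_i$ is \emph{pinned} if it is interior to $\pi_iD$. We call $a\in\R^3$ a \emph{triple point} if $\pi_ia\in\partial D_i$ for $i=1,2,3$. Let then $n^i$ be the outer normal of $D_{i+2}$ at $\pi_{i+2}a$, a vector parallel to $F_i$. The triple point is \emph{cyclic} if, possibly after exchanging two coordinates, $n^i_i\le0\le n^i_{i+1}$ for all $i$.
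\begin{enumerate}
\item[(H3)] \emph{There is no triple point $a$ of either of the following types:}
\begin{enumerate}
\item[(a)] \emph{$a\in\partial D$ and $\nabla\varphi(a)$ is mixed;}
\item[(b)] \emph{$a$ is cyclic, its three projections are pinned, and $a_i\in\partial D_{jk}$ for some $\{i,j,k\}=\{1,2,3\}$.}
\end{enumerate}
\end{enumerate}
Each type imposes four equations on three unknowns, and indeed (H3) is generic.

\begin{prop}\label{pgen}
Fix the supports of $\mu_1,\mu_2,\mu_3$ and all the other measures $\mu_\Lambda$, subject to (H0) and (H1). Then (H3) holds for almost every triple $(\mu_1,\mu_2,\mu_3)$ for which (H2) holds. This is true both among probability measures and among sub-probability measures.
\end{prop}

A \emph{spiral point} is a cyclic triple point $\tau$ such that $V(w)=\tau\cdot w$ on $B$. There is at most one. By Lemma~\ref{lspiral}, a triple point $\tau$ is a spiral point if and only if, up to exchanging two coordinates and rescaling the normals,
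\begin{equation}\label{esp}
\begin{gathered}
n^i=-e_i+\lambda_ie_{i+1}\ \text{ with }\lambda_i>0,\qquad \lambda:=\lambda_1\lambda_2\lambda_3>1,\\
\tau_i\in D_{jk}\ \text{ for all $i$},\qquad \tau\cdot v\le\sigma(v)\ \text{ for all mixed }v.
\end{gathered}
\end{equation}
In this case every $w\in B\setminus\{0\}$ lies on a \emph{spiral}, the curve that crosses each $F_i$ in the direction $n^i$. It issues from the origin and is dilated by $\lambda$ at each turn. The \emph{phase} of $w$ is $\theta(w)=\log r\in\R/(\log\lambda)\Z$, where $re_1$ is any point of this spiral on the first axis.

Let $h$ be minimal with $h(0)=1$. We say that $h$ is \emph{radial with direction} $q\in\Delta$ if its $h$-process satisfies $Z(t)/|Z(t)|\to q$ a.s. We say that $h$ is \emph{spiral with phase} $\theta$ if a spiral point exists and, a.s., the $h$-process visits $B$ infinitely often and $\theta(Z(t))\to\theta$ along these visits.

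Radial functions are built from models with fewer walls. For $q\in\Delta$ and $S=\Lambda(q)$, a \emph{model function} for $q$ is a minimal $P_S$-harmonic function $H$ whose $H$-process has direction $q$. For interior $q$ it is a multiple of $e^{a\cdot z}$, where $a\in\partial D$ has normal $q$. For $q$ on an open side it is a half-space function of the kind computed in~\cite{I10}. Put
\[
E^\circ=\{z\in E:z_j\ge1\text{ for }j\in T\},\qquad H^\circ(z)=H(z)\,\P^H_z(Z(t)\in E^\circ\text{ for all }t\geq 0),
\]
and consider the function
\begin{equation}\label{eh}
H^\circ(z)+\sum_{w\in E\setminus E^\circ}G(z,w)\,PH^\circ(w).
\end{equation}
Finally, $q$ is \emph{stable} if the ray $\R_+q$ is optimal and if, for some neighborhood $U$ of $q$ in $\Delta$, every unbounded optimal path from $0$ whose direction eventually stays in $U$ is a straight ray.

\begin{theorem}\label{t1}
Under the hypotheses (H0)--(H3):
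\begin{itemize}
\item[(i)] Every minimal harmonic function is radial or spiral.
\item[(ii)] The radial functions with direction $q$ are, up to normalization, those functions \eqref{eh} that are finite. There is at most one if $q$ is not a vertex of $\Delta$. For a vertex there are at most three, distinguished by the walls that the $h$-process visits infinitely often. There is none if $\R_+q$ is not optimal, and at least one if $q$ is stable.
\item[(iii)] If a spiral point exists, there is exactly one spiral function $h_\theta$ for each phase $\theta$, and $\theta\mapsto h_\theta$ embeds the circle $\R/(\log\lambda)\Z$ in the Martin boundary.
\end{itemize}
\end{theorem}

The next result says that the limit of the Martin kernel is determined by the initial part of the optimal trajectory.

\begin{theorem}\label{t2}
Assume (H0)--(H3), and let $|z_n|\to\infty$ and $z_n/|z_n|\to q'$.
\begin{itemize}
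\item[(i)] Suppose that the optimal paths from $0$ to $q'$ have a common initial segment, of stable direction $q$. Then every limit of $K(\cdot,z_n)$ is a mixture of radial functions with direction $q$. In particular $K(\cdot,z_n)$ converges if $q$ is not a vertex.
\item[(ii)] Suppose that a spiral point exists and that all optimal paths from $0$ to $q'$ have the same last point $w\neq0$ in $B$. Then $K(x,z_n)-h_{\theta(w)+\log|z_n|}(x)\to0$ for every $x\in E$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cex}
There is a non-empty open set of stochastic walks with jumps in $\{-1,0,1,2\}^3$ such that, for almost every walk in this set, the minimal Martin boundary is a circle, and for almost every $q\in\Delta$ the set of limit points of $K(\cdot,\lfloor nq\rfloor)$ is the whole circle.
\end{cor}

We do not describe the non-minimal points of the Martin boundary, nor the limits in the directions not covered by Theorem~\ref{t2}. For a ray that is optimal but not stable, existence is decided only by the convergence of the series \eqref{eh}.

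\subsection{The overview of the proof}
On a large scale an $h$-process follows an optimal path. We show that the $j$-th coordinate of its momentum $\nabla V$ can be read off from the frequency of the steps $e_j$. It is conserved, over arbitrarily many scales, while the process stays away from the wall $j$. This uses a variant of the Bernoulli part decomposition of Foley and McDonald~\cite{FM05}, which also underlies~\cite{I10}. For optimal trajectories of generalized Jackson networks, a conservation law of this type was found by Puhalskii~\cite{Pu}.

We then project the process on $\Delta$. The momentum is a function of the direction, so projected trajectories cannot cross. If the direction does not converge, its limit set therefore contains a convex polygon, along which the momentum is a single point of $\R^3$. Under (H3) this polygon must be $\partial\Delta$, which gives the spiral. Radial functions are identified by removing the walls that the process leaves behind. For spiral functions, the process stays within $n^{0.6}$ of an exact spiral at distance $n$, whereas the Martin kernel has gradient $O(n^{-0.8})$ there. Hence the phase determines the function.

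Section~\ref{s2} collects preliminary results and Section~\ref{s3} the large deviation estimates. The conservation law is proved in Section~\ref{s4} and the alternative between rays and spirals in Section~\ref{s5}. Sections~\ref{s6} and~\ref{s7} treat the two cases. The results stated above are deduced in Section~\ref{s8}.

\section{Preliminary results}\label{s2}

We assume (H0)--(H2) throughout. Replacing $P$ by $(\mathrm{Id}+P)/2$ changes neither the hypotheses nor the conclusions, so we assume also that $\mu_\Lambda(0)>0$. The letters $c,C$ denote positive constants that may change from line to line. The \emph{weight} of a path is the product of its transition probabilities. \emph{Tilting by $a$} multiplies the weight of a path from $x$ to $y$ by $e^{a\cdot(y-x)}$.

By (H1) we have Harnack's inequality: a positive superharmonic function, and $G_S$ in either variable, change by a bounded factor between neighboring points. A loop of $P_S$ can be translated into a loop of $P$, so $p_S^{(n)}(x,x)\le\rho^n$. Closing paths into loops gives
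\begin{equation}\label{eloop}
p_S^{(n)}(x,y)\le\rho^ne^{C|x-y|},\qquad G_S(x,y)G_S(y,x)\le Ce^{-c|x-y|}.
\end{equation}
In particular $G_S(y,y)\le C$. Hence every $P_S$-superharmonic $f\ge0$, for instance $f=G_S(\cdot,z)$, satisfies
\begin{equation}\label{esuper}
G_S(x,y)f(y)\le Cf(x).
\end{equation}
For $\alpha\in\R^T$, let $Q_S^\alpha$ be the kernel on $\N^S$ obtained by tilting $P_S$ by $\alpha$ and summing over the coordinates in $T$.

\begin{lemma}\label{lD}
Let $S\neq\{1,2,3\}$.
\begin{itemize}
\item[(a)] $D_S$ is compact and convex with non-empty interior, and $G_S(0,u)\le Ce^{-\sigma_S(u)}$ for $u\in\Z^T$. For each $\eps>0$ there is $r$ such that the paths from $0$ to $u$ staying within distance $r$ of $[0,u]$ have weight at least $c_\eps e^{-\sigma_S(u)-\eps|u|}$.
\item[(b)] If $S\subset S'$, then $\sigma_{S'}\le\sigma_S$ where both are defined.
\item[(c)] If $\alpha\in D_S$, then $Q_S^\alpha$ has a positive superharmonic function.
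\end{itemize}
\end{lemma}
\begin{proof}
The weight $F(u)=G_S(0,u)/G_S(0,0)$ of the first passage paths from $0$ to $u$ is supermultiplicative, and $\log F$ is Lipschitz. Thus $s(u)\le-\log F(u)\le s(u)+o(|u|)$ for a convex, positively homogeneous function $s$. By \eqref{eloop}, $s(u)+s(-u)\ge c|u|$, so $s$ is the support function of a convex body. The series defining $D_S$ converges in the interior of this body and diverges outside it, whence $s=\sigma_S$. To get the lower bound, cut $[0,u]$ into long blocks of bounded length, keep for each block finitely many first passage paths carrying half of the weight, and concatenate.

A bounded shift turns these paths into paths of $P_{S'}$, which proves (b). For $\alpha$ interior to $D_S$, the Green's function of $Q_S^\alpha$ is finite. Normalizing it and using Harnack's inequality to pass to the limit gives (c).
\end{proof}

If $\pi_ia\in\pi_iD$, let $\ol a^{\,i}$ be the point of $D$ with the same projection as $a$ and the smallest $i$-th coordinate. An \emph{excursion} from a wall is a path between two consecutive visits to it, possibly of one step.

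\begin{lemma}\label{lwall}
Formula \eqref{eD} holds, and each boundary point of each $D_S$ has a unique outer normal direction. Let $\alpha\in\partial D_i$ be pinned. Then the excursions of $P_i$, tilted by $\alpha$, form a probability measure under which the diameter has an exponential tail. The mean displacement is a non-zero outer normal of $D_i$ at $\alpha$. Near $\alpha$, the curve $\partial D_i$ is smooth and strictly convex.
\end{lemma}
\begin{proof}
We follow Lemmas~2.2 and~2.3 of~\cite{I10}. The formula for $D$ is clear, and $D_i\subset\pi_iD$ by Lemma~\ref{lD}(b). Let $\alpha=\pi_ia\in\pi_iD$ and $\ol a=\ol a^{\,i}$. The interior walk tilted by $\ol a$ is stochastic. Its $i$-th coordinate is skip-free downwards with mean $\partial_i\varphi(\ol a)\le0$, so it hits the wall a.s. The tilted excursions therefore have total weight $\varphi_i(\ol a)$. As $\varphi_i$ increases in the $i$-th variable, \eqref{eD} follows.

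The set $D\cap\{\varphi_i\le1\}$ has interior points because $D_i$ has. The normals of $D_i$ at $\alpha$ are thus the vectors with zero $i$-th coordinate in the cone generated by $\nabla\varphi(\ol a)$ and, if $\varphi_i(\ol a)=1$, by $\nabla\varphi_i(\ol a)$. They form a single ray, since $\partial_i\varphi(\ol a)\le0<\partial_i\varphi_i(\ol a)$. For $D$ and for the intervals, uniqueness is obvious.

At a pinned point, $\partial_i\varphi(\ol a)<0$ and $\varphi_i(\ol a)=1$, which gives the exponential tail. Near $\alpha$, the set $D_i$ is the set where the generating function of the displacement is at most $1$. This function is smooth and strictly convex, and the remaining assertions follow.
\end{proof}

The next lemma is standard. It holds for any irreducible sub-stochastic kernel $P$ and its restriction $P^\circ$ to a subset $E^\circ$. Functions on $E^\circ$ are extended by zero.

\begin{lemma}\label{lrestr}
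The map $h\mapsto h^\circ=\lim_n(P^\circ)^nh$ is a bijection from the minimal $P$-harmonic functions whose $h$-process eventually stays in $E^\circ$ onto the minimal $P^\circ$-harmonic functions $f$ for which $\hat f=\lim_nP^nf$ is finite. Its inverse is $f\mapsto\hat f$. The $h^\circ$-process is the $h$-process conditioned to stay in $E^\circ$.
\end{lemma}
\begin{proof}
The last assertion is clear. For harmonic $h$ we have
\[
P^nh^\circ(z)=h(z)\P^h_z(Z(t)\in E^\circ\text{ for }t\ge n).
\]
So $\widehat{h^\circ}\le h$, with equality exactly when the process eventually stays in $E^\circ$. If $f$ is $P^\circ$-harmonic and $\hat f$ is finite, then $\hat f-f=G(1_{E\setminus E^\circ}Pf)$ is a potential, so $(\hat f)^\circ=f$. The two maps are therefore mutually inverse and additive between two cones. Each cone contains the non-negative harmonic minorants of its elements, so minimality is preserved.
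\end{proof}

\begin{lemma}\label{lplane}
If $|S|=1$, then $Q_S^\alpha$ has at most one minimal harmonic function up to a factor. If $|S|=2$, two minimal functions whose processes visit the same axis infinitely often are proportional.
\end{lemma}
\begin{proof}
If the Green's function of $Q_S^\alpha$ is infinite, positive harmonic functions are unique by recurrence. Otherwise take a typical path of each of the two processes. Both tend to infinity, and we claim that their linear interpolations meet arbitrarily far from $0$. This is clear in $\N$. In $\N^2$, a far visit of the second path to the axis lies between two late visits of the first. The arc of the first path between these two visits separates it from infinity. By Harnack's inequality, the Martin kernels at points within bounded distance are comparable. So the two functions are comparable, and hence proportional.
\end{proof}

\section{Large deviation estimates}\label{s3}

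Define $I_S$ on $\R_+^S\times\R^T$ as in \eqref{eI}, with $\Lambda(\cdot)$ replaced by $\Lambda(\cdot)\cap S$. The following is a Green's function version of the large deviation principle of~\cite{DE,I05}. We give a direct proof.

\begin{prop}\label{pld}
If $x_n/n\to x$ and $y_n/n\to y$, then $n^{-1}\log G_S(x_n,y_n)\to-I_S(x,y)$. Moreover $I$ is Lipschitz, $I(x,y)+I(y,x)\ge c|x-y|$, and
\begin{equation}\label{eloc}
I(x,y)=\sigma_S(y-x)\quad\text{if $\Lambda(x)=\Lambda(y)=S$ and $y$ is close enough to $x$.}
\end{equation}
\end{prop}
\begin{proof}
For the lower bound, apply Lemma~\ref{lD}(a) to each segment of a polygon, shifted by a bounded amount away from the walls that do not contain it, and use \eqref{esuper}. With \eqref{eloop} this gives $I_S(x,y)+I_S(y,x)\ge c|x-y|$. Since $I_S(x,y)\le C|x-y|$, an almost minimizing polygon stays within $C|x-y|$ of $x$. Consequently
\begin{equation}\label{efar}
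I_S(x,y)=I_{S'}(x,y)\quad\text{if $S'\subset S$ and $x_i>C|x-y|$ for all $i\in S\setminus S'$.}
\end{equation}

We prove the upper bound by induction on $|S|$. The case $S=\emptyset$ is Lemma~\ref{lD}(a). By \eqref{eloop} we may discard the paths of more than $Mn$ steps, for $M$ large. Fix $\eps>0$ and cut a path at its first and last visits $z,z'$ to $\{\sum_{i\in S}z_i\le\eps n\}$, if there are any. By Lemma~\ref{lD}(a) and Harnack's inequality, the middle parts have weight at most $\exp(-I_S(z,z')+C\eps n)$. Cut the rest into pieces of at most $\delta n$ steps, with $\delta$ much smaller than $\eps$. Each piece stays at distance $\eps n/4$ from some wall of $S$. By induction and \eqref{efar}, the pieces from $u$ to $u'$ have weight at most $\exp(-I_S(u,u')+o(n))$, uniformly by Harnack's inequality. There are boundedly many pieces and polynomially many choices of endpoints. The triangle inequality for $I_S$ now gives the bound as $\eps\to0$.

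It follows that $I_S(x,y)=\sigma_S(y-x)$ on $\R^T$, and \eqref{efar} yields \eqref{eloc}.
\end{proof}

Let $S=\Lambda(x)$. If $u\mapsto V(x+u)$, $u\in\R^T$, is differentiable at $0$, we call its gradient $a(x)\in\R^T$ the \emph{momentum} at $x$. By homogeneity, it depends only on $x/|x|$ and $V(x)=a(x)\cdot x$. By \eqref{eloc}, $a(x)\in D_S$.

\begin{lemma}\label{lvel}
Let $\phi$ be optimal. For almost every $t$, with $S=\Lambda(\phi(t))$, we have $\phi'(t)\in\R^T$ and $(V\circ\phi)'(t)=\sigma_S(\phi'(t))$. If the momentum at $\phi(t)$ exists, it lies on $\partial D_S$ and $\phi'(t)$ is an outer normal there.
\end{lemma}
\begin{proof}
Almost every $t$ is a point of differentiability of $\phi$ and $V\circ\phi$ and is a limit of other times with the same $\Lambda(\phi(\cdot))$. Apply \eqref{eloc} along these times. If the momentum $a$ exists, we get $a\cdot\phi'(t)=\sigma_S(\phi'(t))$.
\end{proof}

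\section{Conservation of the momentum}\label{s4}

Let $f$ be a positive harmonic function or $f=G(\cdot,z)$, and let $\P^f$ be the law of the $f$-process started at $0$. In the second case the process ends at $z$. If $\mathcal F$ is a family of paths from $x$ to $y$, then by \eqref{esuper}
\begin{equation}\label{estar}
\P^f(\text{some part of the trajectory belongs to }\mathcal F)\le C\,\frac{G(0,x)\,\mathrm{weight}(\mathcal F)}{G(0,y)}.
\end{equation}
With Proposition~\ref{pld} this has the following consequence.

\begin{lemma}\label{lavoid}
If $\sigma(y-x)>V(y)-V(x)$, there is $\eps>0$ such that, for large $N$, the probability of passing from the $\eps N$-neighborhood of $Nx$ to that of $Ny$ without visiting $B$ is at most $e^{-\eps N}$.
\end{lemma}

Let $\kappa=\min_{\Lambda,j}\mu_\Lambda(e_j)$. Split every step $e_j$ into a \emph{marked} step of weight $\kappa$ and an unmarked one carrying the rest of the weight. The \emph{$j$-frequency} of a time window is the proportion of its steps that are marked steps $e_j$. Inserting, deleting or moving such steps does not change the weights of the other steps, provided that the $j$-th coordinate remains positive.

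Fix a non-decreasing function $\omega$ with $\sqrt n\le\omega(n)=o(n)$. We take $\omega(n)=\sqrt n$ unless stated otherwise. A marked path is \emph{$R$-regular} if the following hold whenever $n=|Z(s)|\ge R$ and the path is alive at time $s+m$.
\begin{enumerate}
\item[(R1)] $G(0,Z(s))\,W\ge e^{-\omega(n+m)}G(0,Z(s+m))$. Here $W$ is the total weight of the marked paths of length $m$ from $Z(s)$ to $Z(s+m)$ that have the same three frequencies as the window $[s,s+m)$.
\item[(R2)] If $m<Z_j(s)$, the $j$-frequency of each subwindow of length at least $\sqrt n$ is within $n^{-1/8}$ of that of $[s,s+m)$.
\end{enumerate}
By \eqref{estar}, (R1) fails with probability at most $\sum_{N\ge R}N^Ce^{-\omega(N)}$. In (R2), given the number of marked steps $e_j$ and the sequence of the other steps, the positions of the marked steps $e_j$ are uniformly distributed. By Hoeffding's inequality for sampling without replacement, and since $G(x,x)\le C$, (R2) fails with probability at most $Ce^{-R^{1/5}}$, from any starting point.

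Suppose that (R1) holds and that $n=|Z(s)|$ is large. The first bound in \eqref{eloop} and Harnack's inequality give the first inequality below. The second bound in \eqref{eloop} gives $cn\le C|Z(s+m)|+\omega(n+m)$, and hence the second one:
\begin{equation}\label{eball}
m\le C|Z(s+m)-Z(s)|+C\omega(n+m),\qquad |Z(s+m)|\ge c\,(n+m).
\end{equation}
We write $\xi(t)=Z(t)/|Z(t)|$.

\begin{prop}\label{pcons}
Consider a sequence of paths, the $n$-th being $R_n$-regular, and times $s_n$ such that $N_n=|Z(s_n)|\to\infty$ and $N_n\ge C_0R_n$, with $C_0$ a large constant.
\begin{itemize}
\item[(a)] Along a subsequence, the paths $Z(s_n+\lfloor tN_n\rfloor)/N_n$, $t\ge0$, converge locally uniformly to an optimal path $\phi$. If its lifetime is positive, the momentum at $\phi(0)$ exists.
\item[(b)] Let $t_n\ge s_n$, and let the paths be alive at the times $t_n+c|Z(t_n)|$. If $\xi(s_n)\to x$, $\xi(t_n)\to y$ and $\xi_j\ge c$ on $[s_n,t_n]$, then $a_j(x)=a_j(y)$.
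\end{itemize}
Condition (R2) is needed only for $s\ge s_n$.
\end{prop}
\begin{proof}
The jumps are bounded, so limits exist. They are optimal by (R1), Proposition~\ref{pld} and \eqref{eball}. The same is true slightly before time $0$.

Let $S=\Lambda(\phi(0))$. Take a window of length $m=\lfloor\delta N_n\rfloor$ that ends or begins at $s_n$, with $\delta$ small. Let $x',y'$ be the limits of its rescaled endpoints and, along a subsequence, let $\nu_j$ be the limits of its frequencies. By (R1), $W=\exp(-N_nI(x',y')+o(N_n))$. Suppose that the window has $k$ marked steps $e_j$, with $j\in T$. Inserting one more in all possible ways gives a family of paths of weight exactly $W\kappa(m+1)/(k+1)$, with the endpoint moved by $e_j$. Deleting a step is the inverse operation.

Repeat these operations a small multiple of $N_n$ times. Since $I$ is Lipschitz, we see first that $\nu_j>0$. With $b_j=\log(\nu_j/\kappa)$ we then obtain, for small $u\in\R^T$,
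\[
I(x',y'+u)\le I(x',y')+b\cdot u+o(|u|).
\]
Translating the paths gives the same bound for $I(x'-u,y')$. As $V(y')=V(x')+I(x',y')$, it follows that
\[
V(y'+u)\le V(y')+b\cdot u+o(|u|),\qquad V(x'+u)\ge V(x')+b\cdot u-o(|u|).
\]
Use the first inequality for the window before $s_n$ and the second for the window after $s_n$. The two vectors $b$ must coincide. So the momentum $a$ at $\phi(0)$ exists, and
\begin{equation}\label{efreq}
\text{the $j$-frequency of $[s_n,s_n+\delta N_n)$ tends to $\kappa e^{a_j}$},\qquad j\in T.
\end{equation}

For (b), cover $[s_n,t_n]$ by consecutive windows $[s,s+c'|Z(s)|)$ with $c'$ small. By (R2), the $j$-frequencies of two consecutive windows differ by at most $2|Z(s)|^{-1/8}$. By \eqref{eball} the windows grow geometrically, so these differences sum to $O(N_n^{-1/8})$. Apply (R2) once more and \eqref{efreq} at $s_n$ and at $t_n$.
\end{proof}

A sequence $z(t)$ in $\R^3_+$, with directions $\xi(t)$, is called a \emph{quasi-ray} if it has the following two properties.
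\begin{enumerate}
\item[(Q1)] $|z(t)|\ge ct$ for large $t$. The paths $z(\lfloor tn\rfloor)/n$ are relatively compact for locally uniform convergence. Each \emph{limit path} is optimal and has a momentum at each of its non-zero points.
\item[(Q2)] If $s_n\le t_n$, $s_n\to\infty$, $\xi(s_n)\to x$, $\xi(t_n)\to y$, and $\xi_j\ge c>0$ on $[s_n,t_n]$, then $a_j(x)=a_j(y)$.
\end{enumerate}
By Proposition~\ref{pcons}, the trajectory of any $h$-process is a.s.\ a quasi-ray.

\section{Radial and spiral trajectories}\label{s5}

From now on we assume (H3). We shall use twice that
\begin{equation}\label{eback}
\text{if $a_i=V(e_i)$ and $l\ne i$, then $-e_i$ is not an outer normal of $D_l$ at $\pi_la$.}
\end{equation}
Indeed, otherwise $I(e_i,0)\le\sigma_l(-e_i)=-I(0,e_i)$, contrary to Proposition~\ref{pld}.

\begin{lemma}\label{lspiral}
A triple point $\tau$ is a spiral point if and only if \eqref{esp} holds. In that case its projections are pinned, each $\tau_i$ is interior to $D_{jk}$, and
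\begin{equation}\label{egap}
\sigma(v)\ge\tau\cdot v+c|v|
\end{equation}
unless the coordinates of $v$ are all positive or all negative. The only optimal path from $0$ to a point of $B\setminus\{0\}$ is the spiral.
\end{lemma}
\begin{proof}
Assume \eqref{esp}. Following the spiral gives $V(w)\le\tau\cdot w$ on $B$. In \eqref{eI}, the interior vertices of a polygon can be deleted, and each segment $v$ between two points of $B$ costs at least $\tau\cdot v$. So $\tau$ is a spiral point.

Conversely, let $\tau$ be a spiral point. Then $\tau_i$ is the momentum at $e_i$, so $\tau_i\in D_{jk}$. A mixed vector $v$ is a difference of two points of $B$, so $\sigma(v)\ge\tau\cdot v$. The mixed vectors form an open set. Equality would thus give $\tau=\nabla\sigma(v)$, the point of $\partial D$ with normal $v$, which (H3)(a) excludes. So the inequality is strict.

Suppose that $\pi_{i+2}\tau$ is not pinned. Then $\sigma(n^i)=\tau\cdot n^i$, so $n^i$ is not mixed, and $n^i=e_{i+1}$ by \eqref{eback}. Thus $\tau_{i+1}=\sigma(e_{i+1})$. By Lemma~\ref{lD}(b), $n^{i+1}=e_{i+1}$ as well, contrary to cyclicity. Hence all three projections are pinned, and $\tau_i$ is interior to $D_{jk}$ by (H3)(b). By Lemma~\ref{lD}(b) again, no $n^i$ is parallel to an axis, so $n^i=-e_i+\lambda_ie_{i+1}$ with $\lambda_i>0$. If $v\ne0$ lies in the wall $l$ and is not mixed, it is not the normal at $\pi_l\tau$, and $\sigma(v)\ge\sigma_l(v)>\tau\cdot v$. Now \eqref{egap} follows by compactness.

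By Lemma~\ref{lvel} and \eqref{egap}, an optimal path from $0$ to $w\in B$ makes no excursion from $B$. By the same lemma it spends no time on the axes and crosses $F_i$ in the direction $n^i$. Such a path exists, by Proposition~\ref{pcons}(a) applied to the $G(\cdot,\lfloor nw\rfloor)$-processes. Since it starts from $0$, we have $\lambda>1$.
\end{proof}

The next lemma excludes a cycle around one axis.

\begin{lemma}\label{lcorner}
There is no $a\in\partial D$ such that $\partial_2\varphi(a)>0>\partial_3\varphi(a)$, $a_1\in D_{23}$, $\pi_3a\in\partial D_3$, $\pi_2a\in\partial D_2$, and the outer normals $n$ at $\pi_3a$ and $n'$ at $\pi_2a$ satisfy $n_2\le0<n'_3$.
\end{lemma}
\begin{proof}
Tilt $P_{23}$ by $a$ and keep the coordinates $(z_2,z_3)$. By Lemma~\ref{lD}(c), the resulting kernel has a positive superharmonic function $f$. The points $\pi_2a$ and $\pi_3a$ are pinned. By Lemma~\ref{lwall}, an excursion from one wall that starts at distance $l$ from the other wall touches it with probability at most $Ce^{-cl}$.

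The positions $z_2$ at the successive visits to the wall $3$ form a random walk with non-positive mean. Before it enters $(-\infty,l_0]$, its mean number of visits to $l$ is at most $Cl$. So for large $l_0$, with probability at least $1/2$, it enters this set before any excursion touches the wall $2$. Hence $f\ge c$ on the wall $3$.

From $(0,l)$, the paths that reach the wall $3$ before returning to the wall $2$ have weight at least $c$, because of the signs of the interior drift. Therefore
\[
f(0,l)\ge c+\sum_{l'}\nu(l,l')f(0,l'),\qquad l\ge1,
\]
where $\nu$ counts the excursions from the wall $2$ that avoid the wall $3$. Since $n'_3>0$, the chain with kernel $\nu$ survives forever with positive probability from a large $l$. Iterating gives $f(0,l)=\infty$, a contradiction.
\end{proof}

\begin{prop}\label{pPB}
Let $L$ be the set of limit points of the directions of a quasi-ray. Either $L$ is a single point, or a spiral point exists and $L=\partial\Delta$.
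\end{prop}
\begin{proof}
Assume that $L$, which is connected, is not a point. The momentum is defined on $L$. We pass to subsequences freely.

\emph{Step 1. If $x\in L$ is interior to $\Delta$, then $v=\nabla\varphi(a(x))$ has a negative coordinate.} By (Q2) and Lemma~\ref{lvel}, a limit path through a point of direction $x$ moves in the direction $v$ while it is in the open octant. Suppose that $v\ge0$. Then it does so forever. Thus $q=v/|v|\in L$, and $a(q)\cdot v=\sigma(v)$ by (Q2).

Take a small ball around $q$, times $s_n$ with $\xi(s_n)\to q$, and the next exit times $t_n$ from the ball. Consider a limit path at the scale $t_n$, shortly before the exit. By (Q2), its momentum $a\in D_S$ satisfies $a\cdot v=\sigma(v)\ge\sigma_S(v)$. So $v$ is the outer normal at $a$, and the path moves in the direction $v$. Its direction approaches $q$, which is impossible just before a first exit.

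\emph{Step 2. Chords and edges.} By Step 1, the segment through an interior point $x\in L$ joins two non-zero points of $B$, and $v$ is mixed. We call its oriented projection on $\Delta$ a \emph{chord}. Whenever $\xi(t_n)\to x$, the sequence $\xi$ runs along the whole chord around time $t_n$. The chord is determined by $x$, so distinct chords do not meet in the interior of $\Delta$. A chord that starts on the closed side $l$ has $v_l>0$, and one that ends there has $v_l<0$.

For $\{i,j,k\}=\{1,2,3\}$ and $\eps>0$, the sequence $\xi$ is infinitely often outside $U_\eps=\{x_j>\eps,\,x_k>\eps\}$. Otherwise there would be no chord, $L$ would lie in the open side $i$, and the momentum would be constant on $L$. All limit paths would then be the same ray.

Let $\xi(s_n)\to x$, a point of the open side $i$, and follow $\xi$ until it leaves $U_\eps$. As long as its limit points lie on the side, the momentum is $a(x)$, and the limit paths move along the normal $n$ of $D_i$ at $a(x)$. The projection of this motion on the side has at most one rest point. Considering first passage times at the other points, we see that a segment of the side can be crossed only in the sense prescribed by $n$. If an interior limit point occurs, then $\xi$ follows a chord, which starts on the open side $i$ and leaves $U_\eps$.

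There are thus two possibilities. Either $\xi$ moves along the side from $x$ to the starting point $y$ of a chord and then follows that chord. Or this happens for no $\eps$, and $\xi$ moves along the side to a vertex $y$. If $y\ne x$, we call the oriented segment $[x,y]$ an \emph{edge}; in that case $a(x)\in\partial D_i$. Overlapping edges have the same orientation. By (Q2), on a closed chord or edge, $a_l$ is constant where $x_l>0$. The same description holds backwards in time.

\emph{Step 3. There is a closed chain of chords and edges.} Start from any point of $L$ that is not a vertex and iterate Step 2, forwards or backwards. We claim that a vertex is reached after finitely many chords. Two consecutive chords, separated by a stay on the open side $i$, have momenta in $\partial D$ with the same projection $\pi_i$. The earlier has $v_i<0$ and the later has $v_i>0$, so $a_i$ increases. In an infinite sequence of chords the momenta would therefore converge to some $a^*\in\partial D$, with $\partial_i\varphi(a^*)=0$ for each side $i$ used infinitely often. At least two sides $i,j$ are so used. The third side $k$ is not, as $\nabla\varphi(a^*)\neq0$. Then $a_k$ is eventually constant, equal to $a_k^*$, which is an extreme value of this coordinate on $D$. So eventually $a=a^*$, whose normal is not mixed. This proves the claim.

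In particular $L$ contains a vertex. For each vertex $e\in L$, take times at which $\xi\to e$, and the last earlier times at which $\xi$ is outside a small ball around $e$. From the corresponding limit point, the forward chain stays in the closed ball and so ends at $e$. The backward chain starts at a vertex of $L$. Thus each vertex of $L$ is the end of a non-trivial chain that starts at a vertex of $L$, and a closed chain exists.

\emph{Step 4. The shape of a cycle.} After subdividing the edges, we extract from this chain a simple oriented cycle $\Gamma$. It is a simple polygon with corners on $\partial\Delta$, so it is convex. Hence $\Gamma\cap\{x_l>0\}$ is connected for each $l$, and $a_l$ is constant on it. The three constants define one point $a\in\R^3$.

Suppose that $\Gamma$ contains a chord. Then $a\in\partial D$, and all chords of $\Gamma$ have the same mixed vector $v=\nabla\varphi(a)$. Consider the part of $\Gamma$ between a chord and the next one, which may be the same chord. All sides through its first point have $v_l<0$, and all sides through its last point have $v_l>0$. So it contains edges on at least two sides. If it contains edges on all three, then $a$ is a triple point of type (a) in (H3). Otherwise, after relabeling, it runs along the side $3$ to $e_1$ and then along the side $2$. Then $v_2>0>v_3$ and $a_1=V(e_1)\in D_{23}$. The orientation of the edges near $e_1$ gives $n_2\le0$ on the side $3$. On the side $2$ it gives $n_3'>0$ or $n'\in\R_+(-e_1)$, and \eqref{eback} excludes the latter. This contradicts Lemma~\ref{lcorner}.

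Hence $\Gamma=\partial\Delta$. Its orientation shows that $a$ is a cyclic triple point, and $V(w)=a\cdot w$ on $B$. So $a$ is a spiral point. By \eqref{egap} there is no chord at all, and $L=\partial\Delta$.
\end{proof}

\section{Radial harmonic functions}\label{s6}

Let $h$ be radial with direction $q$, and let $S=\Lambda(q)$. By (Q1) the ray $\R_+q$ is optimal and $\alpha=a(q)$ exists. Note that $\alpha$ depends on $q$ but not on $h$. Choose points $x_k\in E$, $k\geq 3$, with $\Lambda(x_k)=S$, $|x_k|=k$, $x_k/k\to q$ and $x_{k+1}-x_k\in\{e_j:j\in T\}$.

\begin{lemma}\label{lret}
For large $k$, $\P^h_{x_k}(Z_j(t)\le1\text{ for some }t\text{ and some }j\in T)\le k^{-2}$.
\end{lemma}
\begin{proof}
The $h$-process passes within $o(k)$ of $x_k$ with probability tending to one. By Harnack's inequality it hits $x_k$ with probability $e^{-o(k)}$. Let $R_k=k/C_0$. We can choose $\omega(n)=o(n)$ so large that, given a visit to $x_k$, the path violates (R1) with $R=R_k$ with probability $o(k^{-2})$. The same bound holds for (R2) after the first visit.

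Suppose that the lemma is false. Then for infinitely many $k$ there is a path through $x_k$ that satisfies these conditions, later has some coordinate $j\in T$ at most $1$, and has limit direction $q$. Take a very sparse sequence of such $k$. Follow each path from $x_k$ until its norm reaches the next index $k'$, and then jump to $x_{k'}$. By sparseness the jump is $o(k')$.

The resulting sequence is a quasi-ray. Indeed, (Q1) holds by Proposition~\ref{pcons}(a), since a concatenation of optimal paths is optimal. For (Q2), apply Proposition~\ref{pcons}(b) before the first jump and after the last jump in $[s_n,t_n]$; at both jumps the direction tends to $q$. The limit set contains $q$ and another point. By Proposition~\ref{pPB}, a spiral point exists and $q\in B$. As $\R_+q$ is optimal, this contradicts Lemma~\ref{lspiral}.
\end{proof}

\begin{prop}\label{prad}
The radial functions with direction $q$ are the normalized finite functions \eqref{eh}. Their number is as stated in Theorem~\ref{t1}(ii).
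\end{prop}
\begin{proof}
The kernels $P$ and $P_S$ have the same restriction $P^\circ$ to $E^\circ$, and \eqref{eh} equals $\lim_nP^nH^\circ$. If it is finite, Lemma~\ref{lrestr}, applied to $P_S$ and to $P$, shows that it is minimal with direction $q$.

Conversely, let $h$ be radial with direction $q$. We compare $h^\circ$ with its translates, as in the ladder height method of~\cite{I18}. For $j\in T$, the function $h^\circ(\cdot+e_j)$ is $P^\circ$-superharmonic and at most $Ch^\circ$. By minimality its harmonic part is a multiple $c_jh^\circ$, that is,
\begin{equation}\label{etrans}
c_jh^\circ(z)=h^\circ(z+e_j)\,\P^{h^\circ}_{z+e_j}(Z_j(t)\ge2\text{ for all }t),\qquad z\in E^\circ.
\end{equation}
Along the $h^\circ$-process, the last probability tends to $1$, by L\'evy's zero-one law and Harnack's inequality. So the conditional probability of a marked step $e_j$ tends to $\kappa c_j$. The law of large numbers and \eqref{efreq} give $c_j=e^{\alpha_j}$.

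By \eqref{etrans}, $u(z)=e^{-\alpha\cdot z}h^\circ(z)$ is non-decreasing in the coordinates of $T$. Let $g(z_S)$ be its limit as they all tend to infinity. By Lemma~\ref{lret}, $u(x_{k+1})/u(x_k)=1+O(k^{-2})$. Hence $g(0)<\infty$, and $g$ is finite everywhere by Harnack's inequality. The function $e^{\alpha\cdot z}g(z_S)$ is $P_S$-harmonic and dominates $h^\circ$. So $H=\lim_nP_S^nh^\circ$ is finite. By Lemma~\ref{lrestr}, $H$ is a model function and $h$ is given by \eqref{eh}.

It remains to count. For $j\in T$, $H(\cdot+e_j)$ is harmonic and at most $CH$, so it is a multiple of $H$; this is the argument of~\cite{DSW}. Since $H\le e^{\alpha\cdot z}g(z_S)$, we get $H(z)=e^{\alpha\cdot z}g_0(z_S)$ with $g_0$ minimal for $Q_S^\alpha$. If $|S|\le1$, then $g_0$ is unique by Lemma~\ref{lplane}.

Let $q=e_3$. By Lemma~\ref{lplane}, at most one $h$ has a process that visits the wall $1$ infinitely often, and likewise for the wall $2$. Suppose that the process visits neither infinitely often. By Lemma~\ref{lavoid}, $\alpha=V(e_3)=\sigma(e_3)$. Tilting by the point of $\partial D$ with normal $e_3$ then turns $Q_S^\alpha$, killed on the axes, into a centered random walk killed outside the open quadrant. This walk has bounded jumps, and the zero step and the unit steps have positive probability. By~\cite[Theorem~4]{DRTW}, such a walk has a unique positive harmonic function up to a factor. By Lemma~\ref{lrestr} this determines $g_0$, and hence $h$.
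\end{proof}

\section{Ratio limit theorem along the spiral}\label{s7}

In this section $\tau$ is a spiral point, and $\tilde G$, $\tilde G_S$ are the Green's functions tilted by $\tau$. The linear form
\[
\psi_i(z)=\lambda_{i-1}z_{i-1}+z_i+z_{i+1}/\lambda_i
\]
vanishes on $n^{i-1}$ and $n^i$. On $F_{i-1}\cup F_i$ the phase equals $\log\psi_i$ plus a constant, and $\psi_{i+1}=\lambda_i\psi_i$ on $F_i$. Let $\ell(w)$ be the length of the spiral from $0$ to $w$; it is comparable to $|w|$.

By \eqref{egap} and Lemma~\ref{lD}(a), the paths between two points $w,w'$ of the walls that meet no wall in between have tilted weight at most $Ce^{-c|w-w'|}$. So by \eqref{estar},
\begin{equation}\label{ejump}
\P^f(w,w'\text{ are consecutive visits to }B)\le Ce^{-c|w-w'|}\,\tilde G(0,w)/\tilde G(0,w').
\end{equation}

\begin{lemma}\label{lwedge}
Let $S=\{i-1,i+1\}$. If $b$ is close enough to $\tau$ and $\pi_lb\in D_l$ for $l\in S$, then $G_S(w,w')\le Ce^{-b\cdot(w'-w)}$ for all $w,w'\in E_S$ on the walls of $S$.
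\end{lemma}
\begin{proof}
Tilt $P_S$ by $b$, observe it at its visits to the two walls, and record $y=z_{i+1}-z_{i-1}\in\Z$. From $y$, the transitions that reach or cross $0$ have total weight at most $Ce^{-c|y|}$. The other transitions are dominated by the displacement measure $\nu$ of the half-space excursions, whose mass is at most $1$. For $b=\tau$, on both sides of $0$, $\nu$ is a probability with positive mean and exponential tails. So for a small $\gamma>0$ and all $b$ near $\tau$,
\[
\sum_m\nu(m)e^{\gamma m}\ge1+c',\qquad \sum_m\nu(m)e^{-\gamma m}\le1-c'.
\]
It follows that the function equal to $2-e^{\gamma y}$ for $y<0$ and to $1+e^{-\gamma y}$ for $y\ge0$ is superharmonic outside a set $Y=\{|y|\le y_0\}$. Its values lie in $[1,2]$. Hence the first entrance paths into $Y$ have total weight at most $2$, and so have the first passage paths to $w'$ that avoid $Y$.

Since $\tau_i$ is interior to $D_S$, the paths from a point of $Y$ to the set $Y$ have bounded total weight. Decompose a path at its first and last visits to $Y$, and use $G_S(w',w')\le C$.
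\end{proof}

\begin{lemma}\label{lapriori}
$|\log\tilde G(0,w)|\le C\log^3(2+|w|)$ for $w\in B\cap E$.
\end{lemma}
\begin{proof}
Let $n=|w|$ be large. By Proposition~\ref{pcons}(a) and Lemma~\ref{lspiral}, a $\sqrt n$-regular path from $0$ to $w$ follows the spiral up to an error $o(n)$. By Proposition~\ref{pld}, $\log\tilde G(0,w')=o(|w'|)$ on $B$. So by \eqref{ejump}, with probability tending to one, the consecutive visits of the $G(\cdot,w)$-process to $B$ are $o(n)$ apart. Thus, with probability at least $1/2$, one of its last $\delta n$ positions is a point $w'\in B$ with $\ell(w')\le(1-c)\ell(w)$. For small $\delta$, these last steps meet at most two walls. Lemma~\ref{lwedge} with $b=\tau$ gives
\[
\tilde G(0,w)\le Cn^2\max\{\tilde G(0,w'):w'\in B\cap E,\ \ell(w')\le(1-c)\ell(w)\}.
\]
Iterating $O(\log n)$ times proves the upper bound.

For the lower bound, cut the spiral from $0$ to $w$ into $O(\log^2n)$ pieces. Each has bounded length, or is a segment whose length is at most a small multiple of its distance to the axes. Apply the local limit theorem to the walk formed by the excursions of Lemma~\ref{lwall}. The tilted Green's function between the rounded endpoints of a piece is then at least $c/n$, because touching another wall is exponentially unlikely. Conclude by \eqref{esuper}.
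\end{proof}

\begin{lemma}\label{lphase}
With $\P^f$-probability at least $1-Ce^{-R^c}$, uniformly in $f$:
\begin{itemize}
\item[(a)] consecutive visits $w,w'$ to $B$ with $n=\max(|w|,|w'|)\ge R$ satisfy $|w-w'|\le n^{0.1}$;
\item[(b)] after a visit to $w\in B$ with $|w|\ge R$, all visits to $B$ have phase within $C|w|^{-0.4}$ of $\theta(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{ejump} and Lemma~\ref{lapriori}. For (b), let $n=|w|$ and let $w_i$ be the largest coordinate of $w$. The next $n/10$ steps stay far from the wall $i$. Put
\[
b=\tau\pm n^{-1/2}\nabla\psi_i+C_1n^{-1}(e_{i-1}-e_{i+1}).
\]
The vector $\nabla\psi_i$ is orthogonal to $n^{i-1}$ and $n^i$, and $e_{i-1}-e_{i+1}$ has a negative product with both. So $b$ satisfies the hypotheses of Lemma~\ref{lwedge} if $C_1$ and $n$ are large. For $w'\in F_{i-1}\cup F_i$ with $|w'|\le Cn$ we get
\[
\tilde G_S(w,w')\le C\exp\bigl(-n^{-1/2}|\psi_i(w')-\psi_i(w)|\bigr).
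\]
Now use \eqref{estar} and Lemma~\ref{lapriori}. Outside an event of probability $Ce^{-n^c}$, all visits to $B$ during these steps have phase within $n^{-0.4}$ of $\theta(w)$. Assume that this holds for all $w$ with $|w|\ge cR$, that (a) holds from the same level on, and that the path is $cR$-regular. By \eqref{eball} we can pass from a visit $w$ to any later visit through visits whose time gaps, except the last, are between $1/20$ and $1/10$ of the current norm. The norms grow geometrically, and the errors sum to $O(|w|^{-0.4})$.
\end{proof}

Let $M_i=\{w\in F_i\cap E:\ w_i/2\le w_{i+1}\le2w_i\}\setminus\{0\}$.

\begin{prop}\label{pratio}
For $x\in E$ and neighboring points $w,w'\in M_i$,
\[
|K(x,w)-K(x,w')|\le C_x|w|^{-0.8}.
\]
\end{prop}
\begin{proof}
Let $A=\tilde G(x,\cdot)$, $\nabla_jA=A(\cdot+e_j)-A$ and $n=|w|$. Constants may depend on $x$. It suffices to prove that $|\nabla_jA|\le Cn^{-0.8}A$ on $M_i$ for $j=i,i+1$. By Harnack's inequality, Lemma~\ref{lapriori} holds for $A$.

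\emph{Step 1. Rough bounds.} Let $\nu$ be the law of the displacement of the tilted excursions from the wall containing $F_i$. Let $w\in F_i$ be at distance at least $cn$ from the axes. Decomposing paths at their previous visit to $B$ gives
\begin{equation}\label{econv}
A(w)=\sum_{|u|\le c'n}A(w-u)\nu(u)+O(e^{-c''n}).
\end{equation}
Indeed, long transitions, excursions touching another wall, and paths from $x$ that first meet $B$ at $w$ all have exponentially small weight. By iteration, \eqref{econv} also holds with $\nu^{*2m}$ in place of $\nu$, where $m=\lfloor\delta n\rfloor$ and $\delta$ is small.

The measure $\nu*\nu$ dominates a multiple of the uniform law on $\{0,1\}^2$. So, up to an exponentially small mass, $\nu^{*2m}$ is a mixture of translated products of two binomial laws with parameters $(l,1/2)$, $l\ge cn$. Within $l^{0.6}$ of its center, such a binomial law has relative first differences $O(l^{-0.4})$ and relative second differences $O(l^{-0.8})$. The remaining mass is $O(e^{-cn^{0.2}})$, which is negligible by Lemma~\ref{lapriori}. Thus
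\begin{equation}\label{erough}
|\nabla_jA|\le Cn^{-0.4}A,\qquad|\nabla_j\nabla_kA|\le Cn^{-0.8}A,\qquad j,k\in\{i,i+1\}.
\end{equation}

\emph{Step 2. Crossing a face.} Expand $A(w-u)$ to first order in \eqref{econv} for $|u|\le n^{0.1}$, using \eqref{erough}. The other terms are negligible. The mean of $\nu$ is a positive multiple of $n^i$, so $\nabla_iA=\lambda_i\nabla_{i+1}A+O(n^{-0.8}A)$. With $r_j=\psi_j\nabla_jA/A$, this reads
\begin{equation}\label{eface}
r_{i+1}=r_i+O(n^{0.2})\quad\text{on }M_i.
\end{equation}

\emph{Step 3. Crossing an axis.} Start from $w\in M_i$ the reversed chain, with transition probabilities $G(x,y')p(y',y)/G(x,y)$ from $y$ to $y'$. Away from the wall $i$, the kernel is invariant under translation by $e_i$. So $\nabla_iA/A$ is a bounded martingale for this chain as long as $y_i\ge cn$. Stop the chain when it enters $M_{i-1}$ or $\{y_i<cn\}$, at a point $w^*$.

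Read forwards and preceded by a fixed path from $0$ to $x$, its trajectory has a law dominated by $C\,\P^{G(\cdot,w)}$. So with probability $1-O(n^{-2})$ it follows the spiral backwards up to an error $o(n)$, and satisfies Lemma~\ref{lphase}(a) with $R=\sqrt n$. On this event, if $c$ is small,
\[
w^*\in M_{i-1},\qquad\psi_i(w^*)=(1+o(1))\psi_i(w),\qquad\ell(w^*)\le(1-c)\ell(w).
\]
Put $r=r_i$ on $M_i$. Optional stopping and \eqref{eface} give
\[
|r(w)|\le(1+o(1))\max\{|r(w')|:w'\in M_{i-1},\ \ell(w')\le(1-c)\ell(w)\}+Cn^{0.2}.
\]
Since $(1-c)^{0.2}<1$, induction on $\ell(w)$ yields $|r(w)|\le C\ell(w)^{0.2}$. Together with \eqref{eface} this is the required bound.
\end{proof}

\section{Proofs of the main results}\label{s8}

\subsection{Proof of Theorem~\ref{t1}(i), (iii) and of Theorem~\ref{t2}(ii)}
Let $h$ be minimal. The limit set $L$ of its process is a.s.\ constant. If $L$ is a point, $h$ is radial. Otherwise, by Proposition~\ref{pPB}, a spiral point exists and $L=\partial\Delta$. By Lemma~\ref{lavoid}, \eqref{egap} and compactness, the process visits $B$ infinitely often. By Lemma~\ref{lphase}(b) its phase converges, and the limit is a.s.\ constant. This proves Theorem~\ref{t1}(i).

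Let $h,h'$ be spiral with the same phase $\theta$. By Lemma~\ref{lphase}, the late visits $w$ of either process to $B$ lie within $C|w|^{0.6}$ of the spiral of phase $\theta$, and consecutive visits are $O(|w|^{0.1})$ apart. So both processes pass near every far point of this spiral. Let $y_k\to\infty$ be the points where it crosses the diagonal of $F_1$. The two processes visit points $w_k,w'_k\in M_1$ within $C|y_k|^{0.6}$ of $y_k$. By Proposition~\ref{pratio},
\[
|K(x,w_k)-K(x,w_k')|\le C_x|y_k|^{-0.2}\to0 .
\]
The two kernels tend to $h(x)$ and $h'(x)$, so $h=h'$.

We next prove the following claim. \emph{Let $|z_n|\to\infty$. Suppose that, with probability tending to one, the $G(\cdot,z_n)$-process visits $B$ at a point whose norm tends to infinity and whose phase tends to $\theta$. Then $h_\theta$ exists and $K(\cdot,z_n)\to h_\theta$.}

Let $h$ be a subsequential limit of $K(\cdot,z_n)$. It is harmonic, and $\P^{G(\cdot,z_n)}\to\P^h$ on cylinder sets. Fix a large $R$. Consider the event that, before leaving the ball of radius $CR$, the path visits some $w\in B$ with $R\le|w|\le2R$ and $|\theta(w)-\theta|\le CR^{-0.4}$. By Lemma~\ref{lphase} and \eqref{eball}, its probability is at least $1-Ce^{-R^c}$ for large $n$. The same then holds under $\P^h$. So $\P^h$-a.s.\ the path visits $B$ infinitely often and has limit phase $\theta$. Hence almost every minimal function in the representation of $h$ is spiral with phase $\theta$. By uniqueness, $h$ is that function, and the claim is proved.

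Taking $z_n\in B$ with $\theta(z_n)\to\theta$ shows that $h_\theta$ exists for every $\theta$. If $\theta_n\to\theta$, choose such $z_n$ with $K(\cdot,z_n)-h_{\theta_n}\to0$; then $h_{\theta_n}\to h_\theta$. The map $\theta\mapsto h_\theta$ is thus continuous and injective, which proves Theorem~\ref{t1}(iii).

In the situation of Theorem~\ref{t2}(ii), the $G(\cdot,z_n)$-process, divided by $|z_n|$, follows the spiral from $0$ to $w$ in the limit. By Lemma~\ref{lavoid} it visits $B$ on the way, at a point of norm of order $|z_n|$ and of phase $\theta(w)+\log|z_n|+o(1)$. Apply the claim along the subsequences on which this phase converges. \qed

\subsection{Proof of Theorem~\ref{t2}(i) and of Theorem~\ref{t1}(ii)}
Let $S=\Lambda(q)$, and let $\eta>0$ be such that the common initial segment contains $2\eta q$. Let $u_n$ be the first time at which $|Z|\ge\eta|z_n|$. We claim that for every small $\delta$ and every $R$ there is $R'$ with the following property. For large $n$, each $R$-regular path from $0$ to $z_n$ satisfies $|\xi(t)-q|\le\delta$ whenever $t\le u_n$ and $|Z(t)|\ge R'$.

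Suppose that this fails for some $\delta$. Along a sequence of offending paths, let $s_n$ be the last time before $u_n$ with $|\xi-q|>\delta$. Then $|Z(s_n)|\to\infty$ by \eqref{eball}. By Proposition~\ref{pcons}(a), $|Z(s_n)|=o(|z_n|)$ and $\xi(u_n)\to q$. At the scale $|Z(s_n)|$ we obtain an unbounded optimal path from $0$ whose direction is at distance $\delta$ from $q$ at some time, and within $\delta$ of $q$ afterwards. By stability it is a ray, of direction $q_\delta\neq q$. Its momentum $b_\delta$ has outer normal $q_\delta$, and $b_\delta\cdot q=a(q)\cdot q$ by Proposition~\ref{pcons}(b).

If this happened for a sequence $\delta\to0$, we could assume that $\Lambda(q_\delta)=S'\subset S$ is constant and that $b_\delta\to b$. Then $q$ is an outer normal of $D_{S'}$ at $b$. Since $b_\delta\cdot q=b\cdot q$, it is also an outer normal at $b_\delta$. So $q_\delta=q$ by Lemma~\ref{lwall}, a contradiction. The claim follows.

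Thus, for any limit $h$ of $K(\cdot,z_n)$, the $h$-process has direction $q$ a.s., and $h$ is a mixture of radial functions with direction $q$. This is Theorem~\ref{t2}(i).

If $q$ is stable, the segment is the only optimal path from $0$ to $q$, since any other one could be continued along the ray. So Theorem~\ref{t2}(i) applies with $q'=q$, and a radial function with direction $q$ exists. The rest of Theorem~\ref{t1}(ii) was proved in Section~\ref{s6}. \qed

\subsection{Proof of Proposition~\ref{pgen}}
If $\pi_la$ is pinned, then $\varphi_l(\ol a^{\,l})=1$. For fixed $a$, this is an affine condition on $\mu_l$. By (H1) it is non-trivial, except when $\ol a^{\,l}=0$ and $\mu_l$ is required to be a probability. All these conditions are semialgebraic in the weights and the variables $e^{a_i}$. So if $a$ ranges over a semialgebraic set of dimension $d$ and more than $d$ of the three conditions are imposed and non-trivial, the corresponding parameters form a null set.

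\emph{Type (a).} Let $\partial_j\varphi(a)>0>\partial_k\varphi(a)$. The conditions for $j$ and $k$ hold. Either the condition for $i$ holds too, or $a$ lies on the curve $\partial D\cap\{\partial_i\varphi=0\}$. The count applies when no $\ol a^{\,l}$ vanishes. There are finitely many other points $a\in\partial D$. For each of them $\ol a^{\,j}\ne a=\ol a^{\,k}$, so one condition is non-trivial.

\emph{Type (b).} The sets $D_j,D_k,D_{jk}$ do not depend on $\mu_i$. They leave finitely many choices for $a$, by strict convexity at pinned points. The condition on $\mu_i$ then defines a null set, unless $\ol a^{\,i}=0$, in which case $a=a_ie_i$. If $a_i\ne0$, we have a one-dimensional family with two non-trivial conditions.

There remains the case where $a=0$ and all three conditions are trivial. Then $\mu,\mu_1,\mu_2,\mu_3$ are probabilities and all coordinates of $\nabla\varphi(0)$ are negative. In particular \eqref{egap} holds with $\tau=0$. Outside a null set no $n^l$ is parallel to an axis. The first paragraph of the proof of Lemma~\ref{lwedge} uses only these facts. It shows that the finite matrix of returns of $Q_{jk}^\alpha$ to $Y$ has finite entries for $\alpha$ near $0$. These entries are Laplace transforms, so they are continuous in $\alpha$. At $\alpha=0$ the matrix is irreducible and strictly sub-stochastic, because the walk escapes along $F_i$ with positive probability. So its spectral radius is less than $1$ near $\alpha=0$. Hence $0$ is interior to $D_{jk}$, and $a$ is not of type (b). \qed

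\subsection{Proof of Corollary~\ref{cex}}
Consider the deterministic motion that jumps by $(-1,-1,-1)$ in the interior, by $-e_i+2e_{i+1}$ on $F_i\cap\{z_i>0\}$, and by $e_1$ at the origin. Consider the stochastic walks satisfying (H0) and (H1), with jumps in $\{-1,0,1,2\}^3$, that make these jumps with probability greater than $1-\eps$. Each deterministic jump increases $f(z)=|z|-4\min_iz_i$ by $1$. For small $\eps$ we thus have $Pe^{-f}\le\frac12e^{-f}$, and (H2) holds. By Proposition~\ref{pgen}, almost all of these walks satisfy (H3).

The point $0\in\partial D$ is a triple point with normals close to $-e_i+2e_{i+1}$. The spiral has zero cost and $V\ge0$, so $V=0$ on $B$, and $0$ is a spiral point. By Lemma~\ref{lspiral}, no ray in $B$ is optimal. If the ray through an interior $q$ were optimal, then $\sigma(q)=V(q)\le\sigma(q-se_i)$ for all $i$ and small $s>0$. This would give $\sigma(q)=\nabla\sigma(q)\cdot q\le0$, which is false because $q$ is not the normal of $D$ at $0$. By Theorem~\ref{t1}, the minimal Martin boundary is the circle $\{h_\theta\}$.

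An optimal path to an interior $q$ therefore leaves $B$ for the last time at some $w\neq0$, and $V(q)=\sigma(q-w)$. The Lipschitz function $V$ is homogeneous, so it is differentiable at almost every $q\in\Delta$. At such a point $\nabla V(q)=\nabla\sigma(q-w)$. This determines the direction of $q-w$, and hence $w$. So Theorem~\ref{t2}(ii) applies, and the sequence $\log n$ accumulates at every point of $\R/(\log\lambda)\Z$. \qed

\end{document}
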